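\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\theoremstyle{definition}
\newtheorem{Theo}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Remark}{Remark}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\hY}{\hat{Y}_1}
\newcommand{\bP}{\bar{P}}
\newcommand{\step}[1]{\medskip\noindent\underline{\textbf{#1}}\par\smallskip\noindent}

\title{Secrecy in Gaussian Cooperative Relay Broadcast Channels\\ to Within a Constant Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the cooperative relay broadcast channel (CRBC) of Ekrem and Ulukus, in which two receivers may help each other but must not learn each other's messages. We correct the compression constraint in their achievable region, and we enlarge the region by letting the relaying user jam first and later disclose a function of its jamming signal. The new scheme is optimal for a binary channel on which the earlier one is not. For the single-sided Gaussian CRBC, it gives the exact rate-equivocation region in the limit of large cooperation power. Finally, using new outer bounds and a modulo-forwarding scheme, we determine the entire rate-equivocation region of the Gaussian CRBC, with single-sided or two-sided cooperation, to within $3.7$ bits for all powers and noise variances.
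\end{abstract}

\section{Introduction}

A wireless receiver overhears signals that are meant for other nodes. It can use them to help those nodes, and it can use them to spy on those nodes. This paper asks how much secrecy two receivers can obtain when each is both the helper and the eavesdropper of the other.

The secrecy capacity of a single link was found by Wyner \cite{Wyner} and by Csisz\'ar and K\"orner \cite{CK}. Reference \cite{LMSY} treats the broadcast channel (BC) with two confidential messages, and references \cite{Oohama,HY} treat a relay that is also an eavesdropper. In \cite{HY2,Zhang} there is no direct link and the destination jams the untrusted relay; the modulo-and-forward scheme of \cite{Zhang} comes within half a bit of the secrecy capacity of that model. Cooperative jamming was proposed in \cite{Tekin}. Structured jamming by separate helper nodes is studied in \cite{HY3,Xie,Baba}.

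Without secrecy constraints, BCs with cooperating receivers are studied in \cite{Dabora,Liang}, and the capacity region of Gaussian broadcast relay networks is known to within a constant gap \cite{LKK}. Ekrem and Ulukus \cite{EU} added mutual secrecy to the cooperative relay broadcast channel (CRBC). Their main result is an achievable rate-equivocation region built from Marton coding \cite{Marton}, compress-and-forward \cite{Cover} and jamming. They used it to show that both users of a scalar Gaussian channel can have positive secrecy rates, and they found the largest secrecy rate of the helped user when the cooperation power tends to infinity. Later work treats neighboring models. In \cite{Dai} the relay is a separate node. In \cite{GKPC} the receivers share a noiseless link and only one message is confidential. We know of no earlier characterization, exact or approximate, of the region of the Gaussian CRBC.

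The difficulty is easy to see in the Gaussian case. When user 1 jams user 2 to protect its own message, it also destroys the observation on which the secrecy of user 2 depends. We remove this conflict in three ways. A user can jam and later disclose the sum of its jamming signal and its own codeword. A user can jam on a lattice, which leaves the finer part of the other user's signal intact. Finally, a user can forward a jammed signal that the transmitter has precoded to cancel the other message in the air.

In this paper, we first give an achievable region for the general single-sided CRBC (Theorem~\ref{thm:inner}). The region of \cite{EU} needs a correction, and ours contains the corrected region. On a binary channel, ours is the exact rate-equivocation region, while that of \cite{EU} is strictly smaller with or without the correction. We then derive closed-form outer bounds for the Gaussian CRBC (Theorem~\ref{thm:outer}). For single-sided cooperation, we find the whole region in the limit of large cooperation power (Theorem~\ref{thm:limit}). Our main result is that the outer bounds are achievable to within $3.7$ bits for every single-sided or two-sided Gaussian CRBC (Theorem~\ref{thm:gap}). The single-sided Gaussian schemes of \cite{EU} have an unbounded gap.

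We do not obtain the exact Gaussian region at finite powers. Its largest value of $R_2$ in the single-sided case is the capacity of the general Gaussian relay channel, which, as far as we know, is still open.

\section{The Channel Model and Definitions}

A CRBC is a memoryless channel $p(y_1,y_2|x,x_1,x_2)$. The transmitter sends $X$, and user $j$ sends $X_j$ and receives $Y_j$. The channel is \emph{single-sided} if $X_2$ is absent. Throughout, $(j,k)$ stands for $(1,2)$ or $(2,1)$.

The messages $W_1,W_2$ are independent and uniform. A stochastic encoder maps them to $X^n$. User $j$ sends $X_{j,i}=f_{j,i}(\Omega_j,Y_j^{i-1})$, where $\Omega_j$ is its independent private randomness, and decodes $W_j$ from its view $O_j=(X_j^n,Y_j^n)$. A nonnegative tuple $(R_1,R_2,R_{e,1},R_{e,2})$ is achievable if there are codes with rates tending to $(R_1,R_2)$, vanishing error probability, and
\begin{equation}
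\liminf_{n\to\infty}\frac1n H(W_j|O_k)\ge R_{e,j},\qquad j=1,2 .
\end{equation}
The rate-equivocation region $\cC$ is the closure of the set of achievable tuples. Its section $R_{e,j}=R_j$ is the secrecy capacity region. A set of tuples is \emph{achievable to within $\Delta$ bits} if applying $x\mapsto(x-\Delta)^+$ to each coordinate of any of its tuples gives a point of $\cC$.

The Gaussian CRBC is
\begin{equation}
Y_1=X+X_2+Z_1,\qquad Y_2=X+X_1+Z_2 ,
\end{equation}
where $Z_j\sim\mathcal N(0,N_j)$ are independent. The expected average powers of $X,X_1,X_2$ are at most $P,Q_1,Q_2$. Arbitrary nonzero channel gains reduce to this form by scaling, and the single-sided channel has $Q_2=0$. Logarithms are to base $2$, and we write
\begin{equation}
L(x)=\tfrac12\log x,\qquad C(x)=L(1+x),\qquad N_0=\frac{N_1N_2}{N_1+N_2},\qquad S_j=N_j+Q_k .
\end{equation}
We also put $w_j=N_0/N_j$ and $Z_0=w_1Z_1+w_2Z_2$. Then $w_1+w_2=1$, and $Z_0\sim\mathcal N(0,N_0)$ is independent of $Z_1-Z_2$.

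\section{An Achievable Scheme}

In the following scheme, $U$ is the part of the input of user 1 that user 2 decodes. The rest of $X_1$ is jamming. After each block, user 1 forms a description $\hY$ of everything it knows, including the jamming signal, and conveys it in the next block.

\begin{Theo}\label{thm:inner}
For a single-sided CRBC, $\cC$ contains the nonnegative tuples satisfying
\begin{align}
R_1&\le I(V_1;Y_1|X_1)\label{in1}\\
R_2&\le I(V_2;Y_2,\hY|U)\\
R_1+R_2&\le I(V_1;Y_1|X_1)+I(V_2;Y_2,\hY|U)-I(V_1;V_2)\label{in3}\\
R_{e,1}&\le\min\Big\{R_1,\big[I(V_1;Y_1|X_1)-I(V_1;Y_2,\hY|V_2,U)-I(V_1;V_2)\big]^+\Big\}\label{in4}\\
R_{e,2}&\le\min\Big\{R_2,\big[I(V_2;Y_2,\hY|U)-I(V_2;Y_1|V_1,X_1)-I(V_1;V_2)\big]^+\Big\}\label{in5}
\end{align}
for any distribution
\begin{equation}
p(v_1,v_2)\,p(x|v_1,v_2)\,p(u)\,p(x_1|u)\,p(y_1,y_2|x,x_1)\,p(\hat y_1|u,x_1,v_1,y_1)\label{pdf}
\end{equation}
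in which $U,V_1,V_2,\hY$ are finite, the power constraints (if any) hold, and
\begin{equation}
I(\hY;X_1,V_1,Y_1|U,Y_2)\le I(U;Y_2).\label{constraint}
\end{equation}
\end{Theo}
The proof is in Appendix~\ref{app:inner}.

\begin{Remark}
The expressions (\ref{in1})--(\ref{in5}) are those of \cite[Theorem 4]{EU}, which contains \cite[Theorem 1]{EU}. There the description is restricted to $p(\hat y_1|u,v_1,y_1)$, so it cannot depend on the jamming signal. Allowing this dependence is the source of our gain.
\end{Remark}

\begin{Remark}
Constraint (\ref{constraint}) is equivalent to $I(\hY;X_1,V_1,Y_1|U)\le I(\hY,U;Y_2)$. The constraint printed in the arXiv version of \cite{EU} has $I(\hY;Y_1|X_1,V_1,U)$ on the left. It omits the term $I(\hY;X_1,V_1|U)$, which vanishes in \cite[Propositions 1 and 3]{EU} but cannot be dropped in general.

To see this, let $X=(V_1,V_2)$ be uniform on $\{0,1\}^2\times\{0,1\}$, and let $Z$ be a uniform noise bit. Take $Y_1=(V_1,Z)$ and $Y_2=(V_1,V_2\oplus Z)$, with no cooperative link. The choice $\hY=Y_1$ meets the printed constraint, which reads $1\le2$, and gives $R_2=R_{e,2}=1$. But the two users have the same marginal channel, so $R_{e,2}=0$. With the missing term restored, the region of \cite{EU} is a special case of Theorem~\ref{thm:inner}.
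\end{Remark}

\begin{Remark}\label{rem:old}
Suppose that $X_1$ does not affect $Y_1$, and that the description is restricted as in \cite{EU}. Then, whatever the compression constraint, (\ref{in4}) and (\ref{in5}) imply
\begin{equation}
R_{e,1}\le\big[I(V_1;Y_1)-I(V_1;Y_2|U)\big]^+,\qquad R_{e,2}\le I(X;Y_2|U,Y_1).\label{old}
\end{equation}
The first bound holds because the terms subtracted in (\ref{in4}) add up to $I(V_1;V_2,Y_2,\hY|U)$. For the second, the terms subtracted in (\ref{in5}) add up to $I(V_2;V_1,Y_1|U)$, while $I(V_2;Y_2,\hY|U)\le I(V_2;Y_2,V_1,Y_1|U)$. The difference is $I(V_2;Y_2|U,V_1,Y_1)\le I(X;Y_2|U,Y_1)$.
\end{Remark}

The next example shows that the improvement is strict. Let $h_b$ be the binary entropy function and let $p*q=p(1-q)+q(1-p)$.

\begin{Prop}\label{prop:binary}
Let $X$ be a bit, let $X_1=(X_1',X_1'')$ be a pair of bits, and let
\[
Y_1=X\oplus Z,\qquad Y_2=(X\oplus X_1',\,X_1''),
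\]
where $Z$ is Bernoulli$(p)$ with $p<1/2$ and $h_b(p)=1/2$. Then $\cC$ is the union over $q\in[0,1/2]$ of the tuples with
\[
R_{e,1}\le R_1\le1-h_b(p*q),\qquad R_{e,2}\le R_2\le h_b(q),\qquad R_{e,2}\le h_b(p)+h_b(q)-h_b(p*q).
\]
In particular, $R_{e,1}+R_{e,2}>0.57$ is achievable. Every point in the closed convex hull of the region of \cite[Theorem 4]{EU} has $R_{e,1}+R_{e,2}\le1/2$.
\end{Prop}

\begin{proof}
Let $V_1,X_1',X_1''$ be uniform bits and let $V_2$ be Bernoulli$(q)$, all independent. Take $X=V_1\oplus V_2$, $U=X_1''$ and $\hY=V_1\oplus X_1'$. Constraint (\ref{constraint}) reads $h_b(q)\le1$. User 2 obtains $V_2$ from $(Y_2,\hY)$, and $I(V_1;Y_2,\hY|V_2,U)=0$. Theorem~\ref{thm:inner} now gives the stated region, and $q=0.07$ gives a sum above $0.57$. The converse is in Appendix~\ref{app:converse}.

For the last claim, condition on $(U,X_1'')$ in (\ref{old}), so that $X_1'$ is Bernoulli$(\tau)$ for some $\tau$. The difference in the first bound is then at most $[h_b(\tau)-1/2]^+$, the secrecy capacity of the binary symmetric wiretap channel \cite{Wyner,CK}. The second bound is at most $\min\{1/2,1-h_b(\tau)\}$. These two numbers add up to $1/2$ for every $\tau$.
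\end{proof}

\section{An Outer Bound}

We turn to the Gaussian channel. The following bound has no auxiliary random variables and covers both users.

\begin{Theo}\label{thm:outer}
For the Gaussian CRBC, every tuple in $\cC$ satisfies, for $j=1,2$,
\begin{align}
R_j&\le C\big((\sqrt P+\sqrt{Q_k})^2/N_j\big)\label{o1}\\
R_1+R_2&\le C(P/N_0)\label{o2}\\
R_{e,j}&\le\min\Big\{R_j,\ C(S_k/N_0),\ C\big((S_k+Q_k)/N_j\big)+\tfrac12\Big\}\label{o3}\\
R_{e,1}+R_{e,2}&\le C\big(\max\{S_1,S_2\}/N_0\big)+1.\label{o4}
\end{align}
\end{Theo}
The proof is in Appendix~\ref{app:outer}.

\begin{Remark}
Bounds (\ref{o1}) and (\ref{o2}) are cut-set bounds. As noted in \cite{EU}, the equivocation of a jamming user is harder to bound, because its input depends on its past outputs. We compare both users with a fictitious receiver that observes $X$ in fresh noise and does not take part in the cooperation. Fictitious receivers are used in other settings in \cite{HY,GN}.
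\end{Remark}

\section{An Example: Single-sided Gaussian CRBC}

In this section $Q_2=0$, and there is no assumption on the order of $N_1$ and $N_2$.

\begin{Prop}\label{prop:gauss}
Let $0\le\theta\le P$ and $0<\sigma^2<Q_1$, and put
\[
N_c=\frac{(\theta+N_0)(P+N_2+\sigma^2)}{Q_1-\sigma^2}.
\]
Then $\cC$ contains the tuples with $R_{e,j}\le R_j$ and
\begin{align*}
R_1&\le C\Big(\frac{P-\theta}{\theta+N_1}\Big),&
R_{e,1}&\le\Big[C\Big(\frac{P-\theta}{\theta+N_1}\Big)-C\Big(\frac P{\sigma^2}\Big)\Big]^+,\\
R_2&\le C\Big(\frac\theta{N_0+N_c}\Big),&
R_{e,2}&\le\Big[C\Big(\frac\theta{N_0+N_c}\Big)-C\Big(\frac\theta{N_1}\Big)\Big]^+ .
\end{align*}
\end{Prop}

\begin{proof}
Let $V_1,V_2,U,J,Z_c$ be independent centered Gaussians with variances $P-\theta$, $\theta$, $Q_1-\sigma^2$, $\sigma^2$ and $N_c'$, where $N_c'>N_c$. Take
\[
X=V_1+V_2,\qquad X_1=U+J,\qquad \hY=w_2(V_1+J)-w_1(Y_1-V_1)+Z_c .
\]
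User 2 can form
\begin{equation}
w_2(Y_2-U)-\hY=V_2+Z_0-Z_c .\label{combine}
\end{equation}
Therefore
\begin{align*}
I(V_1;Y_1|X_1)&=C\big((P-\theta)/(\theta+N_1)\big),\\
I(V_2;Y_2,\hY|U)&\ge I(V_2;V_2+Z_0-Z_c)=C\big(\theta/(N_0+N_c')\big),\\
I(U;Y_2)&=C\big((\theta+N_0)/N_c\big).
\end{align*}
Given $(V_2,U)$, the pair $(Y_2,\hY)$ depends on $V_1$ only through $V_1+J$. With (\ref{combine}), this gives
\begin{align*}
I(V_1;Y_2,\hY|V_2,U)&\le I(V_1;V_1+J)\le C(P/\sigma^2),\\
I(V_2;Y_1|V_1,X_1)&\le C(\theta/N_1),\\
I(\hY;X_1,V_1,Y_1|U,Y_2)&\le h(V_2+Z_0-Z_c)-h(Z_c)\le C\big((\theta+N_0)/N_c'\big).
\end{align*}
So (\ref{constraint}) holds strictly.

To apply Theorem~\ref{thm:inner}, replace $U,V_1,V_2$ by independent finite approximations of no larger power. The last three bounds remain valid. The first three quantities lose arbitrarily little, because mutual information is lower semicontinuous under weak convergence. Next, quantize $\hY$ finely. This loses arbitrarily little in $I(V_2;Y_2,\hY|U)$ and preserves the upper bounds by data processing. Finally, let $N_c'\downarrow N_c$.
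\end{proof}

Let $\mathcal R_\infty$ be the union over $\theta\in[0,P]$ of the nonnegative tuples with
\begin{equation}
R_{e,1}\le R_1\le C\Big(\frac{P-\theta}{\theta+N_1}\Big),\quad
R_{e,2}\le R_2\le C\Big(\frac\theta{N_0}\Big),\quad
R_{e,2}\le C\Big(\frac\theta{N_0}\Big)-C\Big(\frac\theta{N_1}\Big).\label{Rinf}
\end{equation}

\begin{Theo}\label{thm:limit}
For the single-sided Gaussian CRBC, $\cC\subseteq\mathcal R_\infty$ for every $Q_1$. If $Q_1=aP$ with $a>1$, then $\mathcal R_\infty$ is achievable to within
\[
\Delta(a)=\max\left\{C\Big(\frac1{\sqrt a}\Big),\ C\left(\Big(1+\frac P{N_0}\Big)\frac{1+N_2/P+\sqrt a}{a-\sqrt a}\right)\right\}=O(a^{-1/2})
\]
bits. Hence $\cC$ converges to $\mathcal R_\infty$ as $a\to\infty$.
\end{Theo}

\begin{proof}
Take $\sigma^2=\sqrt a\,P$ in Proposition~\ref{prop:gauss}, and use $C(\theta/N_0)-C(\theta/(N_0+N_c))\le C(N_c/N_0)$. The converse is in Appendix~\ref{app:converse}.
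\end{proof}

\begin{Remark}
The endpoint $\theta=P$ gives the rate in \cite[Corollary 1]{EU}. Theorem~\ref{thm:limit} gives the rest of the region. It shows that, in the limit, keeping $W_1$ perfectly secret costs neither user anything.
\end{Remark}

\section{Two-sided Cooperation}

We now state the main result. It includes the single-sided channel as the case $Q_2=0$.

\begin{Theo}\label{thm:gap}
For all $P,N_1,N_2>0$ and $Q_1,Q_2\ge0$, the region (\ref{o1})--(\ref{o4}) is achievable to within $3.7$ bits. In particular, this determines the secrecy capacity region of the Gaussian CRBC to within $3.7$ bits per user.
\end{Theo}
The proof is in Appendix~\ref{app:gap}.

A binary channel in the spirit of \cite{ADT} shows the main idea. Let $X=(X',X'')$, $Y_1=X'\oplus X_2$ and $Y_2=(X',X''\oplus X_1)$. User 1 can jam $X''$ but cannot see it, and the only path from user 2 to user 1 is already occupied by $X'$. At time $t$, let user 1 send a fresh random bit, and let
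\[
X'(t)=W_2(t),\qquad X''(t)=W_1(t)\oplus X'(t+1),\qquad X_2(t+1)=X''(t)\oplus X_1(t).
\]
Then $Y_1(t+1)=W_1(t)\oplus X_1(t)$. Each user receives one bit per channel use and learns nothing about the other message. The forwarded signal delivers $W_1$ and erases $W_2$ at the same time.

The next proposition is the Gaussian form of this scheme. It combines known tools: scalar modulo precoding \cite{ESZ}, interference neutralization \cite{MDFT}, modulo forwarding of a jammed signal \cite{Zhang}, and lattice jamming \cite{HY3}.

\begin{Prop}\label{prop:layers}
Assume $N_2\le N_1$ and put $\bP=P/4$. Let $Q\in[0,Q_2]$ and $\alpha,\beta,\gamma$ satisfy
\begin{equation}
\beta=\min\{\bP,N_1+Q\},\qquad N_2\le\alpha\le\beta\le\gamma\le\bP,\qquad \alpha/N_2\le1+Q/N_1 .\label{levels}
\end{equation}
Then the tuples with $R_{e,j}\le R_j$ and
\begin{align*}
R_1&\le L(\alpha/N_2)+L(\gamma/\beta),&
R_{e,1}&\le\begin{cases}L(\min\{\alpha,S_2\}/N_2),&\alpha>N_2,\\ \big[L(\min\{\gamma,S_2\}/\beta)\big]^+,&\alpha=N_2,\end{cases}\\
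R_2&\le L(\beta/\alpha)+L(\bP/\gamma),&
R_{e,2}&\le L(\beta/\alpha)
\end{align*}
are achievable to within $2.05$ bits.
\end{Prop}
The proof is in Appendix~\ref{app:layers}.

\begin{Remark}
The Gaussian schemes of \cite[Propositions 1--4]{EU} have an unbounded gap. Take $Q_2=0$, $N_2=1$, $N_1=s\ge1$ and $P=Q_1=s^2$. In those schemes $X_1-U$ is independent Gaussian noise of some variance $\sigma^2\ge0$, so (\ref{old}) gives $R_{e,2}\le C(s/(1+\sigma^2))$. If $1+\sigma^2\le s$, then (\ref{old}) also gives $R_{e,1}=0$. Otherwise $R_{e,2}\le1/2$ and $R_{e,1}\le C(s)$. In both cases
\[
R_{e,1}+R_{e,2}\le\tfrac12\log(1+s)+\tfrac12 .
\]
On the other hand, the tuple with all four coordinates equal to $L(s)$ satisfies (\ref{o1})--(\ref{o4}). By Theorem~\ref{thm:gap}, a sum secrecy rate of $\log s-7.4$ is achievable, which is asymptotically twice as large.
\end{Remark}

\section{Conclusions}

We determined the rate-equivocation region of the Gaussian CRBC to within a constant gap for all parameters, and exactly in the limit of large single-sided cooperation power. The gains come from treating a jamming signal as a key that can be partly disclosed or carried through the other user. The constant $3.7$ has not been optimized. The exact Gaussian region at finite powers, and the region of the general discrete CRBC, remain open.

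\appendix

\section{Lemmas on Random Binning}

Our outer codes use the random binning method of Yassaee, Aref and Gohari \cite{YAG}. Part (a) below is their Theorem 1; we include a proof because our side information may be continuous. Part (b) is the Slepian--Wolf theorem \cite{SW}.

\begin{Lem}\label{lem:bin}
Take $n$ i.i.d.\ copies of $(T_1,\dots,T_m,Z)$, where the $T_l$ are finite. Map each $T_l^n$ to an index of rate $r_l$ by an independent, uniformly random function.

(a) Suppose that $\sum_{l\in\mathcal S}r_l<H(T_{\mathcal S}|Z)$ for every nonempty set $\mathcal S$. Then, up to $o(1)$ in total variation, the indices are jointly uniform and independent of $Z^n$ and the functions.

(b) If $r_1>H(T_1|Z)$, then $T_1^n$ can be decoded from its index and $Z^n$ with vanishing error probability.
\end{Lem}

\begin{proof}
For (a), fix a small $\eta>0$. Keep only the sequences with $p(t_{\mathcal S}^n|z^n)\le2^{-n(H(T_{\mathcal S}|Z)-\eta)}$ for all $\mathcal S$. By the law of large numbers, this discards probability $o(1)$. Fix $z^n$ and put $r=\sum_l r_l$. The retained mass in a given cell has mean $2^{-nr}$ times the total retained mass. Grouping pairs of sequences by the set $\mathcal S$ of components on which they agree shows that its variance is at most
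\[
2^{-2nr}\sum_{\mathcal S\ne\emptyset}2^{-n(H(T_{\mathcal S}|Z)-\sum_{l\in\mathcal S}r_l-\eta)}=o(2^{-2nr}).
\]
Apply the Cauchy--Schwarz inequality and sum over the $2^{nr}$ cells. For (b), quantize $Z$ finely and apply \cite{SW}.
\end{proof}

\begin{Lem}\label{lem:public}
Suppose that all nodes share public randomness $\Phi$, that the equivocations are also conditioned on $\Phi$, and that the power constraints hold on average over $\Phi$ up to $o(1)$. Every tuple achievable in this setting belongs to $\cC$.
\end{Lem}

\begin{proof}
Let the average error probability be at most $\epsilon_n\to0$. Restrict $\Phi$ to the realizations with error probability at most $\sqrt{\epsilon_n}$. This lowers the two mean equivocation rates, and raises the three mean powers, by at most $o(1)$. By Carath\'eodory's theorem, the vector of these five means is a convex combination of the vectors of six realizations, with weights $\mu_i$. Use the $i$th realization in $\lfloor K\mu_i\rfloor$ independent sub-blocks, and append $\lceil\eta K\rceil$ idle sub-blocks. Equivocations add over sub-blocks, the power constraints hold for large $n$, and the error probability is at most $K\sqrt{\epsilon_n}$. Let $n\to\infty$, then $K\to\infty$, then $\eta\to0$.
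\end{proof}

\section{Proof of Theorem~\ref{thm:inner}}\label{app:inner}

First assume that (\ref{in1})--(\ref{in3}) and (\ref{constraint}) are strict, and that each $R_{e,j}$ is either zero or strictly below its bracket. The boundary cases are treated at the end. We use $B+1$ blocks of length $n$, the last of which carries dummy messages.

\step{Codebook structure:}
In each block, independent public random functions assign the following indices.
\begin{enumerate}
\item $V_j^n$ has indices $(W_j',W_j'',F_j)$ of rates $R_{e,j}$, $R_j-R_{e,j}$ and $f_j$. Here $f_1$ is slightly above $H(V_1|X_1,Y_1)$, and $f_2$ is slightly above $H(V_2|U,Y_2,\hY)$.
\item $U^n$ has indices $(M,F_0)$ of rates $R_0$ and $f_0$. Here $f_0$ is slightly above $H(U|Y_2)$, and $R_0$ is slightly below $H(U)-f_0$.
\item $\hY^n$ has indices $(E,G)$ of rates $R_0$ and $g$. Here $g$ is slightly below $H(\hY|U,X_1,V_1,Y_1)$. If this entropy is zero, $G$ is omitted and $g=0$.
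\end{enumerate}
The hypotheses and the factorization (\ref{pdf}) give
\begin{gather}
R_j+f_j<H(V_j),\qquad R_1+R_2+f_1+f_2<H(V_1,V_2),\label{b1}\\
R_0+g>H(\hY|U,Y_2),\label{b2}\\
R_{e,1}+f_1<H(V_1|U,V_2,Y_2,\hY),\qquad R_{e,2}+f_2<H(V_2|U,X_1,V_1,Y_1,\hY),\label{b3}
\end{gather}
where the $j$th inequality in (\ref{b3}) is asserted only if $R_{e,j}>0$. In the \emph{ideal law} of a block, all sequences are i.i.d.\ according to (\ref{pdf}) and the indices are computed from them.

\step{Encoding:}
In block $b$, the indices $F_0,F_1,F_2,G$ and a pad $\Pi_b$ of rate $R_0$ are independent, uniform and public. The message of user $j$ is $(W_j',W_j'')$. The transmitter draws $(V_1^n,V_2^n,X^n)$ from the ideal conditional law given the messages and $F_1,F_2$.

User 1 sets $M_b=E_{b-1}+\Pi_b$ modulo the size of the index set, with $E_0=0$. It draws $(U^n,X_1^n)$ from the ideal conditional law given $(M_b,F_0)$. After the block, it decodes $V_1^n$ from $(F_1,X_1^n,Y_1^n)$. It then draws $\hY^n$ from the ideal conditional law given $(U^n,X_1^n,V_1^n,Y_1^n,G)$, using its estimate of $V_1^n$, and computes $E_b$. Conditional laws on null events are chosen arbitrarily.

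The pad makes $M_b$ uniform and independent of the earlier blocks, so the blocks are independent. The actual law of a block arises from the ideal law by four replacements. The indices of $(V_1^n,V_2^n)$ are made uniform; $(M,F_0)$ is made uniform; $G$ is made uniform given the sequences other than $\hY^n$; and $V_1^n$ is replaced by its estimate. Each costs $o(1)$ in total variation, by Lemma~\ref{lem:bin}, (\ref{b1}) and the choice of rates. For fixed $B$ we may therefore work with independent ideal blocks and $\Pi_b=M_b-E_{b-1}$. The expected powers also converge to their ideal values, since their conditional means given the finite variables $U,V_1,V_2$ are bounded.

\step{Decoding:}
User 1 has decoded $V_1^n$, and hence its message. User 2 decodes $U^n$ in each block from $(F_0,Y_2^n)$, which gives $M_b$ and $E_{b-1}=M_b-\Pi_b$. By (\ref{b2}), it then decodes $\hY^n$ of block $b-1$ from $(E,G,U^n,Y_2^n)$ of that block. Finally, it decodes $V_2^n$ from $(F_2,U^n,Y_2^n,\hY^n)$. Every step succeeds by Lemma~\ref{lem:bin}(b).

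\step{Equivocation computation:}
Given the binning functions, the view of user 2 and all public indices and pads are functions of the variables $(F_1,U^n,V_2^n,Y_2^n,\hY^n)$ of the blocks. By (\ref{b3}) and Lemma~\ref{lem:bin}(a), the indices $W_1'$ are, up to $o(1)$ in total variation, uniform and independent of these variables. They range over a set of size $2^{O(n)}$, so continuity of entropy gives
\[
H(W_1|O_2,\Phi)\ge nBR_{e,1}-o(n).
\]
The same argument applies to $W_2'$, using the variables $(F_2,U^n,X_1^n,V_1^n,Y_1^n,\hY^n)$. Apply Lemma~\ref{lem:public} and let $B\to\infty$.

\step{Boundary cases:}
If $I(U;Y_2)>0$, erasing $\hY$ independently with a small probability makes (\ref{constraint}) strict and changes the bounds arbitrarily little. If $I(U;Y_2)=0$, then (\ref{constraint}) and (\ref{pdf}) give $I(\hY;V_2|U,Y_2)=0$. We then take $\hY$ constant and make $U^n$ public, with no indices $M,F_0,E,G$.

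If the bound on $R_j$ is zero, we make $V_j^n$ public in place of its indices. Then (\ref{b1}) becomes $R_k+f_k<H(V_k|V_j)$, which is the sum-rate bound. If the sum-rate bound is zero, there is nothing to prove. All other inequalities become strict when the tuple is scaled by a factor slightly below one, and $\cC$ is closed. \qed

\section{Proof of Theorem~\ref{thm:outer}}\label{app:outer}

Put $Y_0=X+Z_0$. By induction on time, both views are functions of $(X^n+Z_1^n,X^n+Z_2^n,\Omega_1,\Omega_2)$. They are therefore functions of $Y_0^n$ and of the variables $(Z_1^n-Z_2^n,\Omega_1,\Omega_2)$, which are independent of $(W_1,W_2,Y_0^n)$. Fano's inequality gives
\begin{equation}
H(W_1,W_2|Y_0^n)=o(n),\label{fano0}
\end{equation}
and (\ref{o2}) follows.

For $s>0$, let $\Gamma=X+Z_\Gamma$, where $Z_\Gamma\sim\mathcal N(0,s)$ is i.i.d.\ and independent of everything else. We need three estimates. Each uses the Gaussian bound on differential entropy, concavity, and the independence of $Z_{j,i}$ from the inputs at time $i$.

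First, let $W,W'$ be any functions of the messages. Then
\[
I(W;\Gamma^n|W',Y_j^n)\le h(\Gamma^n-Y_j^n)-h(Z_\Gamma^n)\le nC(S_j/s),
\]
and hence
\begin{equation}
H(W|W',Y_j^n)\le H(W|W',\Gamma^n)+nC(S_j/s).\label{k1}
\end{equation}
Second, by (\ref{fano0}),
\begin{equation}
H(W_1,W_2|\Gamma^n)\le h(Y_0^n-\Gamma^n)-h(Z_0^n)+o(n)\le nC(s/N_0)+o(n).\label{k2}
\end{equation}
Third, $Z_{j,i}$ is independent of $(W_j,\Omega_j,\Gamma^n,Y_j^{i-1},X_i,X_{k,i})$. Therefore
\begin{align}
H(W_j|\Gamma^n)&\le I(W_j;Y_j^n|\Omega_j,\Gamma^n)+o(n)\nonumber\\
&\le\sum_{i=1}^n\big[h(Y_{j,i}-\Gamma_i)-h(Z_{j,i})\big]+o(n)\le nC\big((s+Q_k)/N_j\big)+o(n).\label{k3}
\end{align}
The same chain without $\Gamma$ proves (\ref{o1}).

Now $nR_{e,j}\le H(W_j|Y_k^n)+o(n)$. Apply (\ref{k1}) with $s=N_0$. Then $(W_j,\Gamma^n)$ has the law of $(W_j,Y_0^n)$, so (\ref{fano0}) gives $R_{e,j}\le C(S_k/N_0)$. Applying (\ref{k1}) and (\ref{k3}) with $s=S_k$ gives the last term of (\ref{o3}).

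Finally, take $s=\max\{S_1,S_2\}$. User 2 decodes $W_2$, so $H(W_1|O_2)\le H(W_1|W_2,Y_2^n)+o(n)$. By (\ref{k1}),
\begin{align*}
n(R_{e,1}+R_{e,2})&\le H(W_1|W_2,Y_2^n)+H(W_2|Y_1^n)+o(n)\\
&\le H(W_1|W_2,\Gamma^n)+H(W_2|\Gamma^n)+n+o(n).
\end{align*}
Now (\ref{k2}) gives (\ref{o4}). \qed

\section{Converse Parts of Proposition~\ref{prop:binary} and Theorem~\ref{thm:limit}}\label{app:converse}

We use the standard converse for a degraded BC with a confidential message; see \cite{CK,LPS}. Put $Y_0=X$ in the binary channel and $Y_0=X+Z_0$ in the Gaussian channel. In both, (\ref{fano0}) holds, $(W_1,W_2)\to X^n\to Y_0^n\to Y_1^n$ is a Markov chain, and $H(W_1|Y_1^n)=o(n)$. Hence, up to $o(n)$,
\begin{align*}
nR_1&\le I(W_1;Y_1^n),\\
nR_2&\le I(X^n;Y_0^n|W_1),\\
nR_{e,2}&\le H(W_2|W_1,Y_1^n)\le I(X^n;Y_0^n|W_1,Y_1^n)=I(X^n;Y_0^n|W_1)-I(X^n;Y_1^n|W_1).
\end{align*}

In the binary case, define $q\in[0,1/2]$ by $H(X^n|W_1)=nh_b(q)$. Mrs.\ Gerber's lemma \cite{WZ} gives $H(Y_1^n|W_1)\ge nh_b(p*q)$, and the stated bounds follow.

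In the Gaussian case, define $\theta\in[0,P]$ by $h(Y_1^n|W_1)=nL(2\pi e(\theta+N_1))$. The difference $Y_1-Y_0$ is independent Gaussian noise of variance $N_1-N_0$. As in \cite{Bergmans}, the conditional entropy power inequality gives $h(Y_0^n|W_1)\le nL(2\pi e(\theta+N_0))$, and (\ref{Rinf}) follows. In both cases we pass to a subsequence on which the parameter converges. \qed

\section{Proof of Proposition~\ref{prop:layers}}\label{app:layers}

We describe a protocol for a frame of $m$ channel uses and then apply an outer code across frames.

\begin{Lem}\label{lem:layers}
Consider a frame in which the transmitter forms $X^m$ from finitely many independent random vectors $V_l$, called layers, the users follow causal strategies, and the power constraints hold. Assign each layer to a user. If $V_l$ is assigned to user $j$, put
\[
\rho_l=\tfrac1mI(V_l;O_j),\qquad \lambda_l=\tfrac1mI(V_l;O_k|\text{all other layers}),
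\]
and assume that these are finite. Choose one layer $l_j$ of each user $j$. Then $\cC$ contains every tuple in which $R_j$ is at most the sum of $\rho_l$ over the layers of user $j$, and $R_{e,j}\le\min\{R_j,[\rho_{l_j}-\lambda_{l_j}]^+\}$.
\end{Lem}

\begin{proof}
Let $\tilde V_l$ be a fine quantization of $V_l$. Using $\tilde V_l$ lowers $\rho_l$ arbitrarily little. It does not raise $\lambda_l$, because $m\lambda_l=I(V_l;O_k,\text{all other layers})$.

Repeat the frame $n$ times and bin each $\tilde V_l^n$ into $(W_l',W_l'',F_l)$. Take the rate of $F_l$ slightly above $H(\tilde V_l|O_j)$ and the total rate below $H(\tilde V_l)$. The index $W_l'$ is used only for $l=l_j$ and $R_{e,j}>0$. Its rate and that of $F_l$ add up to less than $H(\tilde V_l|O_k,\text{other quantized layers})$. These conditions allow every tuple below the stated bounds. A layer with $\rho_l=0$ is simply drawn at random.

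Make the $F_l$ public, and draw each $V_l^n$ from its conditional law given its indices. As in Appendix~\ref{app:inner}, Lemma~\ref{lem:bin} shows that the actual law is close to the i.i.d.\ law, that each user decodes its layers, and that $W_{l_j}'$ is almost independent of the other user's view and the public variables. Lemma~\ref{lem:public} completes the proof.
\end{proof}

Write $[y]_s$ for the residue of $y$ modulo $s$ in $[-s/2,s/2)$, and put $\kappa=L(2\pi e/12)<0.255$. We use three elementary facts.
\begin{itemize}
\item[(F1)] If $T$ is uniform on $[-s/2,s/2)$ and independent of $T'$, then $[T+T']_s$ is uniform and independent of $T'$.
\item[(F2)] Let $V$ be uniform on $[-1/2,1/2)$. If $[sV+N]_s$ can be computed from $O$ and $\mathbb E N^2\le\sigma^2$, then $I(V;O)\ge L(s^2/(12\sigma^2))-\kappa$. Indeed, $h(sV|O)\le h([N]_s)\le L(2\pi e\sigma^2)$.
\item[(F3)] For a real variable $Y$ with a conditional density given $T$, we have $H(Y|[Y]_s,T)=h(Y|T)-h([Y]_s|T)$.
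\end{itemize}

\step{Layer structure:}
Define $s_A,s_B,s_C,s_D,s_R$ by
\[
(s_A^2,s_B^2,s_C^2,s_D^2,s_R^2)=12\,(\alpha,\beta,\gamma,\bP,Q).
\]
The variables $V_A(t),V_B(t),V_C(t),V_D(t)$ are independent and uniform on $[-1/2,1/2)$. Layers $A$ and $C$ belong to user 1, and layers $B$ and $D$ belong to user 2. At each time put
\[
X_D=s_DV_D,\qquad X_C=[s_CV_C-X_D]_{s_C},\qquad X_B=[s_BV_B-X_C-X_D]_{s_B},
\]
and $\bar X=X_B+X_C+X_D$. The transmitter sends $X=X_A+\bar X$. There are two modes.

\medskip\noindent\emph{Mode I, used if $\alpha\le4N_2$.} Take $m=1$ and $X_A=0$, and omit layer $A$. User 2 sends independent $\mathcal N(0,Q)$ noise. Put
\[
\gamma'=\max\{\beta,\min\{\gamma,S_2\}\},\qquad \nu=\big\lfloor\sqrt{\gamma'/\beta}\big\rfloor .
\]
User 1 sends $X_1$ uniform on $\nu$ points with spacing $s_B$ and mean zero. Its power is $(\nu^2-1)\beta\le\gamma'-\beta\le Q_1$.

\medskip\noindent\emph{Mode II, used if $\alpha>4N_2$.} Here (\ref{levels}) gives
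\begin{equation}
Q/N_1\ge\alpha/N_2-1\ge3\alpha/(4N_2)>3 .\label{Qlarge}
\end{equation}
User 1 sends i.i.d.\ Gaussian noise of variance $\min\{\alpha,S_2\}-N_2\le Q_1$. With $X(m+1)=0$, the transmitter computes, for $t=m,\dots,1$,
\[
X_A(t)=\Big[s_AV_A(t)-\bar X(t)-\frac{s_A}{s_R}X(t+1)\Big]_{s_A}.
\]
User 2 draws $X_2(1)$ uniformly from $[-s_R/2,s_R/2)$, and afterwards sends
\[
X_2(t+1)=\frac{s_R}{s_A}\,[Y_2(t)]_{s_A}.
\]
Substituting gives, for $1\le t<m$,
\begin{equation}
\frac{s_A}{s_R}Y_1(t+1)\equiv s_AV_A(t)+X_1(t)+Z_2(t)+\frac{s_A}{s_R}Z_1(t+1)\pmod{s_A}.\label{neutral}
\end{equation}

Apply (F1) to $X_C$ and $X_B$ at each time, and then to $X_A(m),\dots,X_A(1)$. This shows that all layer signals in the frame are independent and uniform, with powers $\alpha,\beta,\gamma,\bP$. So $X$ has power at most $P$. In Mode II, $X_2(t)$ is uniform with power $Q$. It is independent of the layer signals at time $t$, because $Y_2(t-1)$ does not involve $X_2$.

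\step{Decoding:}
We apply (F2) at each time. The resulting bounds add over the frame, since the symbols of a layer are independent.

For layer $D$, the noise $X_A+X_B+X_C+X_1+Z_2$ has power at most $4\gamma$ in both modes. For layer $B$, user 2 reduces $Y_2$ modulo $s_B$. In Mode I this removes $X_1$ up to a known constant and leaves the noise $Z_2$. In Mode II it leaves $X_A+X_1+Z_2$. In both modes the noise power is at most $2\alpha$.

For layer $C$, user 1 reduces $Y_1$ modulo $s_C$. The noise $X_A+X_B+X_2+Z_1$ has power at most $3(N_1+Q)$. This equals $3\beta$ if $\gamma>\beta$, and if $\gamma=\beta$ the bound below is trivial. Therefore
\begin{equation}
\rho_D\ge L(\bP/\gamma)-1-\kappa,\qquad \rho_B\ge L(\beta/\alpha)-\tfrac12-\kappa,\qquad \rho_C\ge L(\gamma/\beta)-L(3)-\kappa.\label{rho}
\end{equation}
For layer $A$, user 1 subtracts $X_1(t)$ in (\ref{neutral}). By (\ref{Qlarge}), the remaining noise has power $N_2+\alpha N_1/Q\le7N_2/3$. As $m\to\infty$,
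\begin{equation}
\rho_A\ge L(\alpha/N_2)-L(7/3)-\kappa-o(1).\label{rhoA}
\end{equation}
Here $L(7/3)+\kappa<0.87$, and in Mode I the omitted term $L(\alpha/N_2)$ is at most $1$. So the loss in $R_1$ is at most $1+L(3)+\kappa<2.05$. The loss in $R_2$ is at most $3/2+2\kappa<2.05$.

\step{Equivocation computation for user 2:}
We use layer $B$. In Mode I,
\[
\lambda_B\le I(X_B;X_B+X_2+Z_1)\le C\big(\beta/(N_1+Q)\big)\le\tfrac12 .
\]

In Mode II, put $\Theta(t)=[Y_1(t)]_{s_R}$. By (\ref{neutral}), for $t\ge2$ this is a function of $V_A$, $X_1$ and the noises. Because of $X_2(1)$, the variable $\Theta(1)$ is independent of all layers, $X_1$ and the noises. Hence $(V_A^m,V_C^m,V_D^m,X_1^m,\Theta^m)$ is independent of $V_B^m$, and
\[
m\lambda_B\le\sum_{t=1}^mH\big(Y_1(t)\,\big|\,\Theta(t),X_C(t),X_D(t)\big).
\]
By (F1), $\Theta(t)$ is uniform and independent of $(X_C(t),X_D(t))$. So (F3) and (\ref{Qlarge}) give
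\[
\lambda_B\le L\big((\alpha+\beta+Q+N_1)/Q\big)+\kappa\le L\big(3(N_1+Q)/Q\big)+\kappa\le1+\kappa .
\]
In both modes, $\rho_B-\lambda_B\ge L(\beta/\alpha)-3/2-2\kappa$, a loss below $2.05$.

\step{Equivocation computation for user 1:}
In Mode II we use layer $A$. The view of user 2 consists of $Y_2^m$, functions of it, and the independent variable $X_2(1)$. Given the other layers, $\bar X^m$ is known and $Y_2-\bar X=X_A+X_1+Z_2$. Therefore
\[
\lambda_A\le C\big(\alpha/\min\{\alpha,S_2\}\big)\le L\big(\alpha/\min\{\alpha,S_2\}\big)+\tfrac12 .
\]
With (\ref{rhoA}), this gives $\rho_A-\lambda_A\ge L(\min\{\alpha,S_2\}/N_2)-1.37$ for large $m$.

If $N_2<\alpha\le4N_2$, the stated bound on $R_{e,1}$ is at most $1$, so there is nothing to prove. If $\alpha=N_2$, the stated bound is $L(\gamma'/\beta)$, and we may assume that $\gamma'/\beta\ge16$. Then $\nu\ge4$, so $\nu^2\beta\ge16\gamma'/25$. We use layer $C$. The residue $[X+X_1]_{s_B}$ is a one-to-one function of $V_B$, and it is uniform and independent of $X_D$. By (F3),
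\begin{align*}
\lambda_C&\le I(V_C;X+X_1|V_B,V_D)=H(X+X_1|V_B,V_D)-\log\nu\\
&=h(X_B+X_C+X_1)-\log s_B-\log\nu\\
&\le C\Big(\frac\gamma{\nu^2\beta}\Big)+\kappa\le L(\gamma/\gamma')+L(41/16)+\kappa .
\end{align*}
With (\ref{rho}), this gives $\rho_C-\lambda_C\ge L(\gamma'/\beta)-L(123/16)-2\kappa\ge L(\gamma'/\beta)-2$. Lemma~\ref{lem:layers} completes the proof. \qed

\section{Proof of Theorem~\ref{thm:gap}}\label{app:gap}

By symmetry, assume $N_2\le N_1$, so that $N_0\ge N_2/2$. Put $\bP=P/4$, $S=\max\{S_1,S_2\}$ and $\delta=L(9)<1.585$. Take a tuple satisfying (\ref{o1})--(\ref{o4}), and let
\[
r_j=(R_j-\delta)^+,\qquad e_j=(R_{e,j}-\delta)^+\le r_j .
\]
If $\bP\le N_2$, then (\ref{o2}) gives $r_1=r_2=0$. Assume therefore that $\bP>N_2$. We claim that
\begin{align*}
\text{(i)}\quad&r_1+r_2\le L(\bP/N_2),&\text{(ii)}\quad&r_1\le L(\max\{\bP,S_1\}/N_1),\\
\text{(iii)}\quad&e_1\le L(S_2/N_2),&\text{(iv)}\quad&e_2\le L(S_1/N_2),\\
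\text{(v)}\quad&e_1\le L(S/N_1),&\text{(vi)}\quad&e_1+e_2\le L(S/N_2).
\end{align*}
Indeed, (i) follows from $1+P/N_0\le9\bP/N_2$, and (ii) follows from $N_1+(2\sqrt{\bP}+\sqrt{Q_2})^2\le9\max\{\bP,S_1\}$. Bounds (iii) and (iv) follow from $1+S_k/N_0\le3S_k/N_2$. For (v), the last term of (\ref{o3}) equals $L(2(S_1+S_2)/N_1)\le L(4S/N_1)$. The right side of (\ref{o4}) is at most $L(12S/N_2)\le L(S/N_2)+2\delta$. This gives (vi) if both $e_j$ are positive; otherwise (vi) follows from (iii) and (iv).

Since $1.585+2.05<3.7$, it suffices to place $(r_1,r_2,e_1,e_2)$ in the region of Proposition~\ref{prop:layers}. We choose the parameters so that $r_1=L(\alpha/N_2)+L(\gamma/\beta)$. The condition on $r_2$ then follows from (i).

\step{Case 1: $S_1<\min\{\bP,S_2\}$.}
Take
\[
\alpha=N_2,\qquad \beta=\min\{S_1,\ S_22^{-2e_1},\ \bP2^{-2r_1}\},\qquad \gamma=\beta2^{2r_1},\qquad Q=\beta-N_1 .
\]
By (ii) and (v), $N_1\le\beta\le S_1$. Hence $0\le Q\le Q_2$, and (\ref{levels}) holds. Both $\gamma/\beta$ and $S_2/\beta$ are at least $2^{2e_1}$, which is the condition on $e_1$. The condition $e_2\le L(\beta/N_2)$ follows from (iv), (vi) or (i), according to which of the three terms defines $\beta$.

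\step{Case 2: $S_1\ge\min\{\bP,S_2\}$.}
Take $Q=Q_2$ and $\beta=\min\{\bP,S_1\}$, and put
\[
r=\max\{e_1,\ r_1-L(\bP/\beta)\},\qquad \alpha=N_22^{2r},\qquad \gamma=\beta2^{2(r_1-r)} .
\]
Then $0\le r\le r_1$, so $\alpha\ge N_2$ and $\beta\le\gamma\le\bP$.

By (ii), $r_1-L(\bP/\beta)\le L(S_1/N_1)$. Also $e_1\le L(S_1/N_1)$, by (v) if $S_1\ge S_2$ and by (ii) if $S_1\ge\bP$. Hence $\alpha/N_2\le S_1/N_1=1+Q/N_1$.

Next, (i) gives $r_1-L(\bP/\beta)+e_2\le L(\beta/N_2)$. Also $e_1+e_2\le L(\beta/N_2)$. This follows from (i) if $\beta=\bP$, and otherwise from (vi), because then $\beta=S_1=S$. Thus $r+e_2\le L(\beta/N_2)$, which gives both $\alpha\le\beta$ and $e_2\le L(\beta/\alpha)$.

Finally, $e_1\le r$ and (iii) give $e_1\le L(\min\{\alpha,S_2\}/N_2)$. If $\alpha=N_2$, then $e_1=0$. So all the conditions of Proposition~\ref{prop:layers} hold. \qed

\begin{thebibliography}{99}\small
\bibitem{Wyner} A. D. Wyner. The wire-tap channel. \emph{Bell Syst. Tech. J.}, 1975.
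\bibitem{CK} I. Csisz\'ar and J. K\"orner. Broadcast channels with confidential messages. \emph{IEEE Trans. Inf. Theory}, 1978.
\bibitem{LMSY} R. Liu, I. Mari\'c, P. Spasojevi\'c, and R. D. Yates. Discrete memoryless interference and broadcast channels with confidential messages: Secrecy rate regions. \emph{IEEE Trans. Inf. Theory}, 2008.
\bibitem{Oohama} Y. Oohama and S. Watanabe. Capacity results for relay channels with confidential messages. arXiv:1009.5829.
\bibitem{HY} X. He and A. Yener. Cooperation with an untrusted relay: A secrecy perspective. arXiv:0910.1511.
\bibitem{HY2} X. He and A. Yener. Two-hop secure communication using an untrusted relay. arXiv:0910.2718.
\bibitem{Zhang} S. Zhang, L. Fan, M. Peng, and H. V. Poor. Near-optimal modulo-and-forward scheme for the untrusted relay channel. arXiv:1503.08928.
\bibitem{Tekin} E. Tekin and A. Yener. The general Gaussian multiple-access and two-way wiretap channels: Achievable rates and cooperative jamming. \emph{IEEE Trans. Inf. Theory}, 2008.
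\bibitem{HY3} X. He and A. Yener. Providing secrecy with structured codes: Tools and applications to two-user Gaussian channels. arXiv:0907.5388.
\bibitem{Xie} J. Xie and S. Ulukus. Secure degrees of freedom of one-hop wireless networks. \emph{IEEE Trans. Inf. Theory}, 2014.
\bibitem{Baba} P. Babaheidarian, S. Salimi, and P. Papadimitratos. Preserving confidentiality in the Gaussian broadcast channel using compute-and-forward. arXiv:1703.01208.
\bibitem{Dabora} R. Dabora and S. D. Servetto. Broadcast channels with cooperating decoders. arXiv:cs/0505032.
\bibitem{Liang} Y. Liang and V. V. Veeravalli. Cooperative relay broadcast channels. arXiv:cs/0605016.
\bibitem{LKK} S. H. Lim, K. T. Kim, and Y.-H. Kim. Distributed decode-forward for relay networks. arXiv:1510.00832.
\bibitem{EU} E. Ekrem and S. Ulukus. Secrecy in cooperative relay broadcast channels. arXiv:0811.1317, 2008. Statement numbers refer to this version.
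\bibitem{Marton} K. Marton. A coding theorem for the discrete memoryless broadcast channel. \emph{IEEE Trans. Inf. Theory}, 1979.
\bibitem{Cover} T. M. Cover and A. El Gamal. Capacity theorems for the relay channel. \emph{IEEE Trans. Inf. Theory}, 1979.
\bibitem{Dai} B. Dai, L. Yu, and Z. Ma. Relay broadcast channel with confidential messages. arXiv:1312.6784.
\bibitem{GKPC} Z. Goldfeld, G. Kramer, H. H. Permuter, and P. Cuff. Strong secrecy for cooperative broadcast channels. \emph{IEEE Trans. Inf. Theory}, 2017.
\bibitem{GN} A. Gohari and C. Nair. Outer bounds for multiuser settings: The auxiliary receiver approach. \emph{IEEE Trans. Inf. Theory}, 2022.
\bibitem{ADT} A. S. Avestimehr, S. N. Diggavi, and D. N. C. Tse. Wireless network information flow: A deterministic approach. \emph{IEEE Trans. Inf. Theory}, 2011.
\bibitem{ESZ} U. Erez, S. Shamai, and R. Zamir. Capacity and lattice strategies for canceling known interference. \emph{IEEE Trans. Inf. Theory}, 2005.
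\bibitem{MDFT} S. Mohajer, S. N. Diggavi, C. Fragouli, and D. N. C. Tse. Approximate capacity of a class of Gaussian interference-relay networks. \emph{IEEE Trans. Inf. Theory}, 2011.
\bibitem{YAG} M. H. Yassaee, M. R. Aref, and A. Gohari. Achievability proof via output statistics of random binning. arXiv:1203.0730.
\bibitem{SW} D. Slepian and J. K. Wolf. Noiseless coding of correlated information sources. \emph{IEEE Trans. Inf. Theory}, 1973.
\bibitem{LPS} Y. Liang, H. V. Poor, and S. Shamai. Secure communication over fading channels. \emph{IEEE Trans. Inf. Theory}, 2008.
\bibitem{WZ} A. D. Wyner and J. Ziv. A theorem on the entropy of certain binary sequences and applications: Part I. \emph{IEEE Trans. Inf. Theory}, 1973.
\bibitem{Bergmans} P. P. Bergmans. A simple converse for broadcast channels with additive white Gaussian noise. \emph{IEEE Trans. Inf. Theory}, 1974.
\end{thebibliography}

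\end{document}
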